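\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{observations}[theorem]{Observations}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{\trivlist\item[\hskip\labelsep{\it Proof.}]}{\hspace*{\fill}$\square$\endtrivlist}
\newcommand{\Kb}{\overline{K}}
\newcommand{\kb}{\overline{k}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{Real and p-adic Picard--Vessiot fields\\ from a fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Crespo, Hajto and van der Put on the existence and unicity of real and p-adic Picard--Vessiot fields. It uses neither Tannakian categories nor Galois groupoids, and no Galois cohomology. A fixed point argument, with Cartan subgroups and barycentres, selects a rational initial value for the equation. The Taylor series with this initial value generates the required field.
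\end{abstract}

\section{Introduction}

The proof in this note rests on a fixed point theorem, which adapts ideas of T.A.~Springer and J.-P.~Serre. Let $k\subset K$ be fields of characteristic zero, $\kb\subset\Kb$ their algebraic closures and $\Gamma=Gal(\Kb/K)$. A {\it structure} is a $\kb$-subspace of $\Kb^d$ of the form $V=h\kb^d$ with $h\in\GL_d(\Kb)$. Both $\GL_d(\Kb)$ and $\Gamma$ act on the set of structures. A Zariski closed set $Y\subset\GL_d(\Kb)$ is {\it $V$-rational} if $h^{-1}Yh$ is defined over $\kb$. This depends on $V$ and not on $h$.

\begin{theorem}\label{fix}
Let $H\subset\GL_d(\Kb)$ be a connected algebraic group defined over $K$. Let $S$ be an $H$-orbit of structures such that $H$ is $V$-rational for all $V\in S$. If $S$ is stable under $\Gamma$, then $\Gamma$ has a fixed point in $S$.
\end{theorem}

We use the terminology of \cite{CHP}. A field is {\it real} if it can be ordered. It is {\it p-adic} if it has a valuation ring $O$ with maximal ideal $pO$ and residue field $\mathbb{F}_p$. Both properties pass to subfields. A real (resp., p-adic) field is {\it real closed} (resp., {\it p-adically closed}) if it has no proper algebraic extension of the same kind. The two cases are treated together, and we write {\it closed} and {\it closure} for either one.

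Let $K$ be a differential field with field of constants $k$, and let $M/K$ be a differential module of dimension $d$, written in a basis as $y'=Ay$. A {\it Picard--Vessiot field} for $M/K$ is a differential field $L=K(F)$ whose field of constants is $k$, where $F\in\GL_d(L)$ satisfies $F'=AF$. Our aim is to prove the main theorem of \cite{CHP}.

\begin{theorem}[Crespo, Hajto, van der Put]\label{main}
Assume that $K$ is real (resp., p-adic) and that $k$ is real closed (resp., p-adically closed).\\
{\rm (1). Existence.} Every $M/K$ has a Picard--Vessiot field which is real (resp., p-adic).\\
{\rm (2). Real unicity.} Two Picard--Vessiot fields $L_1,L_2$ for $M/K$ are isomorphic as differential fields over $K$ if they carry orderings that agree on $K$.\\
{\rm (3). p-adic unicity.} The same conclusion holds if $L_1,L_2$ have p-adic closures $L_1^+,L_2^+$ whose valuations agree on $K$ and for which, for each $n\geq2$, the same elements of $K$ are $n$th powers in $L_1^+$ and in $L_2^+$.
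\end{theorem}

\begin{remarks}{\rm $\ $\\
(1). The proof in \cite{CHP} uses Deligne's theory of fibre functors and a theorem of Serre which compares $H^1(k,G)$ with $H^1(K,G)$. Kamensky and Pillay \cite{KP} (see also \cite{Ka}) proved a more general result by model theory, using a definable Galois groupoid and the finiteness of Galois cohomology over bounded fields. The real case of part (1) is treated in \cite{CHS2} by means of Kolchin's constrained extensions and a theorem of M.~Singer. For Picard--Vessiot fields that are not required to be real or p-adic, see \cite{GGO}.\\
(2). Theorem \ref{fix} is proved with two known devices. Springer used the conjugacy of maximal tori and Cartan subgroups to reduce Galois cohomology to nilpotent groups (see \cite{Sp}, \S3). Serre's proof in \cite{CHP}, \S2.3, combines such a reduction with the unique divisibility of $C(\Kb)/C(\kb)$ for commutative $C$. The simplification comes from applying these devices directly to the zero set of a maximal differential ideal over $\Kb$.\\
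(3). Our proof of the unicity is the classical one (\cite{PS}, Proposition 1.20), with the real or p-adic Nullstellensatz in place of Hilbert's. It is a matrix version of the specialization argument of \cite{CHP}, \S2.2. The passage to a closure of $K$ is also taken from \cite{CHP}. The Taylor homomorphism is classical, and it was applied to the real existence problem in \cite{CHS1}.\hfill$\square$}
\end{remarks}

The next three propositions collect the standard material that we quote.

\begin{proposition}[{\rm\cite{BCR}, \cite{PR}}]\label{closed}
Let $E$ be a closed field.\\
{\rm (a).} A finitely generated $E$-subalgebra of a real (resp., p-adic) extension field of $E$ has an $E$-algebra homomorphism to $E$.\\
{\rm (b).} A subfield which is algebraically closed in $E$ is closed.\\
{\rm (c).} Two real closures of $K$ that induce the same ordering on $K$ are $K$-isomorphic. So are two p-adic closures $K_1,K_2$ that induce the same valuation on $K$ and satisfy $K\cap K_1^n=K\cap K_2^n$ for all $n\geq2$, where $K_j^n$ is the set of $n$th powers.\\
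{\rm (d).} $\overline{E}=E\,\overline{\Q}$.
\end{proposition}

In the real case, (a) is the Artin--Lang theorem and (d) follows from $\overline{E}=E(i)$. In the p-adic case, (a) follows from \cite{PR}, Theorem 5.1, and (b), (c) are \cite{PR}, Theorem 3.4 and Corollary 3.11. For (d), fix $n$. The extensions of $\Q_p$ of degree $\leq n$ are finite in number, and by Krasner's lemma their compositum is $\Q_p[T]/(f)$ for some $f\in\Q[T]$. The first order sentence ``$f$ is irreducible and every monic polynomial of degree $n$ splits modulo $f$'' holds in $\Q_p$. It holds therefore in $E$, which is elementarily equivalent to $\Q_p$ (\cite{PR}, \S5).

\begin{proposition}[{\rm\cite{Bo}, in particular 2.3, 12.1, 18.2}]\label{groups}
Let $G$ be a connected linear algebraic group over a field $E$ of characteristic zero.\\
{\rm (a).} Over any algebraically closed extension of $E$, the Cartan subgroups of $G$ are connected, nilpotent and conjugate, and each is the identity component of its normalizer. One of them is defined over $E$.\\
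{\rm (b).} The subgroup $[G,G]$ is Zariski closed, connected and defined over $E$. If $E$ is algebraically closed, then $G/[G,G]\cong\mathbb{G}_m^r\times\mathbb{G}_a^s$ for some $r,s$.
\end{proposition}

The derivation of $K$ extends uniquely to $\Kb$, and the constants of $\Kb$ form the algebraically closed field $\kb$. So the ordinary Picard--Vessiot theory applies over $\Kb$. Let $X$ be a $d\times d$-matrix of indeterminates and give $U=\Kb[X,1/\det X]$ the derivation with $X'=AX$. For an ideal $I\subset U$ let $Z(I)\subset\GL_d(\Kb)$ be its zero set.

\begin{proposition}[{\rm\cite{PS}, 1.17, 1.20, 1.28}]\label{pv}
Let $I,J$ be maximal differential ideals of $U$.\\
{\rm (a).} $U/I$ is a domain, and its field of fractions has field of constants $\kb$.\\
{\rm (b).} $Z(J)=Z(I)c$ for some $c\in\GL_d(\kb)$.\\
{\rm (c).} There is a connected algebraic group $G\subset\GL_d$ over $\kb$ such that $Z(I)=hG(\Kb)$ for every $h\in Z(I)$.
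\end{proposition}

Part (b) expresses the unicity of the Picard--Vessiot ring, since an isomorphism $U/J\to U/I$ sends $X$ to $Xc$ with $c$ constant. Part (c) is the torsor theorem. The group $G$ is connected because $Z(I)$ is irreducible.

The existence will be deduced from the following statement, in which no ordering or valuation occurs.

\begin{theorem}\label{series}
Let $K$ be any differential field of characteristic zero whose field of constants $k$ satisfies $\Kb=K\kb$. Then every $M/K$ has a Picard--Vessiot field which is isomorphic, as a field, to a subfield of $K((t))$.
\end{theorem}

\section{The proof of Theorem \ref{main}}

\subsection{Reduction to a closure of $K$}

In \S2.1 and \S2.2 the fields $K$ and $k$ are as in Theorem \ref{main}.

\begin{lemma}\label{red1}
Theorem \ref{series} implies part {\rm (1)} of Theorem \ref{main}.
\end{lemma}
\begin{proof}
Let $K^+\subset\Kb$ be a closure of $K$. It is a differential subfield of $\Kb$. Its field of constants is a real (resp., p-adic) algebraic extension of $k$ and so equals $k$. By Proposition \ref{closed}(d), $\Kb=K^+\kb$. Theorem \ref{series} gives a Picard--Vessiot field $K^+(F)$ over $K^+$ which embeds in $K^+((t))$. Its subfield $K(F)$ is a Picard--Vessiot field for $M/K$.

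It remains to note that $K^+((t))$ is real (resp., p-adic). In the real case, give a series the sign of its lowest coefficient. In the p-adic case, take the valuation ring $O+tK^+[[t]]$, where $O$ is the valuation ring of $K^+$.
\end{proof}

\begin{lemma}\label{red2}
Let $L_1,L_2$ be as in part {\rm (2)} or {\rm (3)} of Theorem \ref{main} and let $R_j\subset L_j$ be finitely generated $K$-algebras. Then $R_1\otimes_KR_2$ has a $K$-algebra homomorphism to a closure of $K$.
\end{lemma}
\begin{proof}
In the real case let $L_j^+$ be the real closure of $L_j$ for the given ordering. In both cases let $K_j$ be the algebraic closure of $K$ in $L_j^+$. An element of $K$ is an $n$th power in $K_j$ if and only if it is one in $L_j^+$. By Proposition \ref{closed}(b),(c), the fields $K_1,K_2$ are closed and $K$-isomorphic. Proposition \ref{closed}(a), applied to $K_j[R_j]\subset L_j^+$, gives $K$-algebra homomorphisms $R_j\to K_j\cong K_1$ for $j=1,2$. Take their product.
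\end{proof}

\subsection{Proof of the unicity}

Write $L_j=K(F_j)$ with $F_j'=AF_j$ and put $R_j=K[F_j,1/\det F_j]$. Consider
\[
T=(F_1\otimes1)^{-1}(1\otimes F_2),\qquad D=k[T,1/\det T]\subset R_1\otimes_KR_2 .
\]
One has $T'=0$, so $D$ consists of constants. By Lemma \ref{red2}, $D$ maps onto a finitely generated $k$-subalgebra of a real (resp., p-adic) field. Proposition \ref{closed}(a) now provides a $k$-algebra homomorphism $\chi:D\to k$.

The multiplication map $L_1\otimes_kD\to L_1\otimes_KR_2$ is an isomorphism of differential rings. It is surjective because $1\otimes F_2=(F_1\otimes1)T$. Suppose that it is not injective. Take a shortest nontrivial relation $\sum a_ie_i=0$, with $a_i\in L_1$, between elements $e_i$ of a $k$-basis of $D$, and scale it so that $a_1=1$. The relation $\sum a_i'e_i=0$ is shorter, hence trivial. Then all $a_i$ lie in $k$, a contradiction.

We obtain a homomorphism of differential $K$-algebras
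\[
\phi:R_2\longrightarrow L_1\otimes_KR_2\cong L_1\otimes_kD\stackrel{1\otimes\chi}{\longrightarrow}L_1,\qquad\phi(F_2)=F_1\chi(T).
\]
Its image is $R_1$, since $\chi(T)\in\GL_d(k)$. Thus $\dim R_1\leq\dim R_2$, and by symmetry the dimensions are equal. A proper quotient of the finitely generated domain $R_2$ has smaller dimension, so $\phi$ is injective. It extends to a differential $K$-isomorphism $L_2\to L_1$. This proves (2) and (3).\hfill$\square$

\subsection{Proof of Theorem \ref{fix}}

We use two properties of a $V$-rational set $Y$. The first is immediate from the definition. The second is Hilbert's Nullstellensatz over $\kb$, applied to the components of $h^{-1}Yh$, which are all defined over $\kb$.\\
(i). The set $gYg^{-1}$ is $gV$-rational for $g\in\GL_d(\Kb)$, and $\sigma Y$ is $\sigma V$-rational for $\sigma\in\Gamma$.\\
(ii). Every irreducible component of $Y$ contains an element $u$ with $uV=V$.

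\begin{proof}
If $H=\{1\}$, then $S$ is a single point. Let $H\neq\{1\}$. By induction on $\dim H$, it is enough to find a proper subgroup $H_1\subset H$ and an $H_1$-orbit $S_1\subset S$ which again satisfy the hypotheses.

\medskip
\noindent(1). {\it Suppose that $H$ is not nilpotent.} Let $H_1$ be a Cartan subgroup of $H$ defined over $K$. It is nilpotent, so $H_1\neq H$. Put
\[
S_1=\{V\in S\mid H_1\mbox{ is $V$-rational}\}.
\]
By (i), this set is stable under $\Gamma$ and under $H_1$. We show that it is a single $H_1$-orbit.

Take any $V\in S$. Proposition \ref{groups}(a), with $E=\kb$, shows that $H$ has a $V$-rational Cartan subgroup, and that this subgroup is $g^{-1}H_1g$ for some $g\in H$. Then $gV\in S_1$, so $S_1$ is not empty.

Now let $V$ and $gV$ both lie in $S_1$, with $g\in H$. The groups $H$, $H_1$ and $g^{-1}H_1g$ are $V$-rational. Hence so is the transporter
\[
\{u\in H\mid u^{-1}H_1u=g^{-1}H_1g\}=Ng,
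\]
where $N$ is the normalizer of $H_1$ in $H$. As $H_1$ is the identity component of $N$, the coset $H_1g$ is a component of $Ng$. By (ii) there is an $a\in H_1$ with $agV=V$. So $V$ and $gV$ lie in the same $H_1$-orbit.

\medskip
\noindent(2). {\it Suppose that $H$ is nilpotent.} Then $H_1=[H,H]$ is a proper subgroup. It is connected, defined over $K$ and $V$-rational for all $V\in S$. Let $P$ be the set of $H_1$-orbits in $S$. We need a fixed point of $\Gamma$ in $P$.

The group $H$ acts transitively on $P$. Choose $V=h\kb^d\in S$ and write $H=hG(\Kb)h^{-1}$ with $G$ defined over $\kb$. The stabilizer of the point $H_1V\in P$ is $B=H_1\cdot hG(\kb)h^{-1}$. It contains $[H,H]$, so it is normal and is the kernel of the action. Thus $H/B$ acts simply transitively on $P$. Since $G(\kb)$ maps onto the $\kb$-points of $G/[G,G]\cong\mathbb{G}_m^r\times\mathbb{G}_a^s$, we have
\[
H/B\cong(\Kb^*/\kb^*)^r\times(\Kb/\kb)^s .
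\]
This group is divisible and torsion free, because $\Kb$ and $\kb$ are algebraically closed of characteristic zero. So it is a $\Q$-vector space, and $P$ is an affine space over $\Q$.

For $\sigma\in\Gamma$, $g\in H$ and $q\in P$ one has $\sigma(gq)=\sigma(g)\sigma(q)$. Hence $\Gamma$ preserves $B$, acts on $H/B$ by additive and therefore $\Q$-linear maps, and acts on $P$ by affine maps. The $\Gamma$-orbit of the point $H_1V$ is finite, because $h$ has finitely many Galois conjugates. Its barycentre is the required fixed point $S_1$.
\end{proof}

\subsection{Proof of the existence}

By Lemma \ref{red1} it suffices to prove Theorem \ref{series}. Choose a maximal differential ideal $I\subset U$ and put $R=U/I$ and $Z=Z(I)$.

\medskip
\noindent(1). {\it A $\Gamma$-stable structure.} The group $\Gamma$ acts on $U$ through the coefficients. This action commutes with the derivation, since $A$ has entries in $K$. So each $\sigma I$ is a maximal differential ideal, and Proposition \ref{pv}(b) gives $\sigma Z=Zc_\sigma$ with $c_\sigma\in\GL_d(\kb)$. It follows that
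\[
H=\{h_1h_2^{-1}\mid h_1,h_2\in Z\}\quad\mbox{and}\quad S=\{h\kb^d\mid h\in Z\}
\]
are stable under $\Gamma$. By Proposition \ref{pv}(c), $H=hG(\Kb)h^{-1}$ and $Z=Hh$ for every $h\in Z$. Therefore $H$ is a connected algebraic group defined over $K$, the set $S$ is an $H$-orbit, and $H$ is $V$-rational for all $V\in S$. Theorem \ref{fix} yields an $h\in Z$ such that $V=h\kb^d$ is stable under $\Gamma$.

\medskip
\noindent(2). {\it A rational initial value.} The usual descent argument shows that $V\cap K^d$ spans $V$ over $\kb$. Indeed, let $v\in V$. Since $\Kb=K\kb$, its coordinates lie in $Kk_1$ for some finite Galois extension $k_1/k$. The field of constants $k$ is algebraically closed in $K$, so $Gal(Kk_1/K)=Gal(k_1/k)$. Let $\{a_i\},\{b_i\}$ be bases of $k_1/k$ that are dual for the trace form. Then
\[
v=\sum_ib_i\,{\rm Tr}_{Kk_1/K}(a_iv)\quad\mbox{and}\quad{\rm Tr}_{Kk_1/K}(a_iv)\in V\cap K^d .
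\]
So $V$ has a basis in $K^d$. In other words, $hc\in\GL_d(K)$ for some $c\in\GL_d(\kb)$. Let $F\in\GL_d(R)$ be the image of $Xc$ and let $\epsilon:R\to\Kb$ be the evaluation at $h$. Then $F'=AF$ and $\epsilon(F)=hc\in\GL_d(K)$.

\medskip
\noindent(3). {\it Taylor expansion.} By the Leibniz rule, the map
\[
\theta:R\longrightarrow\Kb[[t]],\qquad\theta(f)=\sum_{n\geq0}\epsilon(f^{(n)})\frac{t^n}{n!},
\]
is a ring homomorphism. Its kernel is a proper differential ideal, and so is zero by the maximality of $I$. Thus $\theta$ extends to an embedding of the field of fractions of $R$ in $\Kb((t))$. The ring $K[F]$ is stable under the derivation and $\epsilon(K[F])=K$. Hence $\theta$ embeds $L=K(F)$ in $K((t))$.

Let $a$ be a constant of $L$. Then $a\in\kb$ by Proposition \ref{pv}(a), and so $a=\theta(a)\in\kb\cap K((t))=k$. Therefore $L$ is a Picard--Vessiot field for $M/K$. This proves Theorem \ref{series} and completes the proof of Theorem \ref{main}.\hfill$\square$

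\section{Comments and Examples}

The proof in \cite{CHP} first constructs some Picard--Vessiot field over $K$, then classifies all such fields by a cohomology set, and finally locates the real or p-adic one by Serre's theorem. That theorem needs in turn a reduction to reductive groups, Springer's lemma, twisting and an obstruction in $H^2$. Here the preliminary field and the classification are not needed, and the induction of \S2.3 replaces the last step. It involves only connected groups, starting from the group $H$ of \S2.4, which is the intrinsic Galois group of Katz \cite{Kz}.

\begin{observations}{\rm $\ $\\
(1). For $a\in K^+$ the series $\theta(a)$ has constant term $a$. So the ordering (resp., valuation) which Lemma \ref{red1} puts on $K(F)$ agrees on $K$ with that of $K^+$. Thus every ordering (resp., p-adic valuation) of $K$ extends to some Picard--Vessiot field for $M/K$.\\
(2). Theorem \ref{series} does not assume that $k$ is existentially closed in $K$, large or bounded, as is done in \cite{KP}. For instance, let $K$ be any differential field of characteristic zero for which $\Gamma\to Gal(\kb/k)$ is split by a continuous homomorphism. The fixed field $K^+$ of the image of the splitting has field of constants $k$ and satisfies $\Kb=K^+\kb$. As in Lemma \ref{red1}, every $M/K$ then has a Picard--Vessiot field.\hfill$\square$}
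\end{observations}

\begin{example} The role of the initial value. {\rm
Let $K$ be a real closure of $\mathbb{R}(z)$, with $z'=1$, and consider
\[
A=\begin{pmatrix}\frac{1}{2z}&-1\\ 1&\frac{1}{2z}\end{pmatrix},\qquad
Z=\left\{\begin{pmatrix}u&-v\\ v&u\end{pmatrix}\ \middle|\ u^2+v^2=z\right\}.
\]
The ideal of $Z$ is differential. The quotient ring is $\Kb[w,w^{-1}]$, where $w=(u+iv)/\sqrt{z}$ satisfies $w'=iw$. This differential ring is simple, since $y'=niy$ has no nonzero solution in $\Kb$ for an integer $n\neq0$. Here $H={\rm SO}(2)$, and the scalar matrix $h=\sqrt{z}\in Z$ gives a $\Gamma$-stable structure.

If $z>0$ in $K$, one can take $c=1$ in \S2.4. The resulting field is $K(u,v)$ with $u^2+v^2=z$. If $z<0$, this field is still a Picard--Vessiot field, but it is not real. In this case one can take $c=i$, which leads to the real Picard--Vessiot field $K(u,v)$ with $u^2+v^2=-z$. So it is not enough to find a maximal differential ideal defined over $K$. The ideal must have a $K$-rational zero, and this is what the fixed point provides.\hfill$\square$}
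\end{example}

\begin{thebibliography}{CHS2}
\bibitem[BCR]{BCR} J.~Bochnak, M.~Coste, M.-F.~Roy, {\it Real Algebraic Geometry}, Springer, 1998.
\bibitem[Bo]{Bo} A.~Borel, {\it Linear Algebraic Groups}, 2nd edition, Graduate Texts in Math.~126, Springer, 1991.
\bibitem[CHP]{CHP} T.~Crespo, Z.~Hajto, M.~van der Put, {\it Real and p-adic Picard--Vessiot fields}, Math. Ann.~365 (2016), 93--103. Section numbers refer to arXiv:1307.2388.
\bibitem[CHS1]{CHS1} T.~Crespo, Z.~Hajto, E.~Sowa, {\it Picard--Vessiot theory for real fields}, IM PAN Preprint 732 (2011).
\bibitem[CHS2]{CHS2} T.~Crespo, Z.~Hajto, E.~Sowa, {\it Real Picard--Vessiot theory}, arXiv:1207.1890.
\bibitem[GGO]{GGO} H.~Gillet, S.~Gorchinskiy, A.~Ovchinnikov, {\it Parameterized Picard--Vessiot extensions and Atiyah extensions}, Adv. Math.~238 (2013), 322--411; arXiv:1110.3526.
\bibitem[Ka]{Ka} M.~Kamensky, {\it Picard--Vessiot structures}, arXiv:1308.6191.
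\bibitem[KP]{KP} M.~Kamensky, A.~Pillay, {\it Interpretations and differential Galois extensions}, Int. Math. Res. Not. (2016), no.~24, 7390--7413; arXiv:1409.5915.
\bibitem[Kz]{Kz} N.~Katz, {\it A conjecture in the arithmetic theory of differential equations}, Bull. Soc. Math. France 110 (1982), 203--239.
\bibitem[PR]{PR} A.~Prestel, P.~Roquette, {\it Formally p-adic Fields}, Lecture Notes in Math.~1050, Springer, 1984.
\bibitem[PS]{PS} M.~van der Put, M.F.~Singer, {\it Galois Theory of Linear Differential Equations}, Grundlehren 328, Springer, 2003.
\bibitem[Sp]{Sp} T.A.~Springer, {\it Nonabelian $H^2$ in Galois cohomology}, in: Algebraic Groups and Discontinuous Subgroups, Proc. Sympos. Pure Math.~9, Amer. Math. Soc., 1966, 164--182.
\end{thebibliography}

\end{document}
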